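\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,bm,amssymb,amsthm,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bt}{\bm{t}}
\newcommand{\be}{\bm{e}}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\bphi}{\bm{\varphi}}
\newcommand{\bpsi}{\bm{\psi}}
\newcommand{\bzeta}{\bm{\zeta}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\nn}[1]{[\![#1]\!]}

\begin{document}
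\baselineskip=15pt

\begin{center}\sf
{\Large Exact pressure--volume ambiguity and generic uniqueness}\vskip.2cm
{\Large for a magma chamber in an elastic half-space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip.5cm

\begin{quote}\footnotesize
{\sf Abstract.} A basic question of volcano geodesy is whether the deformation of the ground determines the pressure and the volume of a magma chamber separately. We answer it for the standard model, a uniformly pressurized cavity of unknown shape in a homogeneous and isotropic elastic half-space. Uniqueness of the cavity was known when the pressure is given.

When the pressure is not given, uniqueness fails. We construct pairs of analytic, strictly convex, almost spherical chambers, with arbitrarily large ratios of volumes and of pressures, whose displacements coincide exactly on the whole surface. Hence no higher-order correction to the Mogi model can distinguish them. We then prove that this is exceptional: a generic smooth chamber and its pressure are determined, among all Lipschitz chambers and all pressures, by the displacement on any open portion of the surface. Finally, unless the data decay faster than those of a point source, at most countably many pressures are compatible with them, whereas in the whole space there can be a continuum.
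\end{quote}
\vskip.3cm

\section{Introduction}

Ground deformation is one of the few observable effects of a magma chamber. Two quantities are of particular interest: the volume of the chamber, which limits the amount of available magma, and its overpressure, which governs the failure of the surrounding rock. In the model of Mogi \cite{Mogi}, a pressurized ball of radius $a$ lies at depth $d\gg a$ in an elastic half-space, and the surface displacement depends on $a$ and on the pressure $p$ only through $pa^3$. In the whole space this trade-off is exact, since concentric balls with the same value of $pa^3$ generate the same field. In the half-space it is only approximate. McTigue \cite{McTigue} computed a correction of relative order $(a/d)^3$ and observed that, for a ball, it permits in principle to fit $a$ and $p$ separately. The correction is weak, and in practice the two quantities are regarded as unconstrained by geodesy alone \cite{Segall}. It is natural to ask whether exact data contain this information at all when the shape is not prescribed.

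The model with a chamber of arbitrary shape was put on a rigorous basis by Aspri, Beretta and Mascia \cite{ABM}. They proved well-posedness, derived the leading term of the displacement for a small chamber, and pointed to the higher-order terms as the way to uncouple pressure and volume. Aspri, Beretta and Rosset \cite{ABR} then proved that the surface displacement determines the chamber, with a log-log stability estimate, \emph{provided that the pressure is known}; see also \cite{Aspri}. Their proof subtracts the dilation $p\bx/(3\lambda+2\mu)$ and arrives at a problem for traction-free cavities, for which we refer to \cite{MR,MRV}. This reduction is not available for two chambers with different pressures. The complementary problem, in which the chamber is known and the load is not, is treated numerically in \cite{TSM}. To our knowledge, the problem in which both are unknown has remained open.

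Our main result is that the answer is negative. Fix any $\kappa\in(0,1)$. For every sufficiently small $\varepsilon$ we construct two analytic, strictly convex chambers $C_1\subset C_2$, which differ by a relative amount $O(\varepsilon^3)$ from the balls of radii $\kappa\varepsilon d$ and $\varepsilon d$ centred at depth $d$, and whose displacements satisfy
\begin{equation}\label{main}
\bu_1\equiv\bu_2\quad\text{outside }C_2\qquad\text{whenever}\qquad p_2=\kappa^3p_1
\end{equation}
(see Theorem \ref{th:pair}). There is no remainder in \eqref{main}. No measurement of the displacement, on the surface or underground outside $C_2$, can tell the small chamber at high pressure from the large chamber at low pressure. The ratio of the volumes can be as large as a constant times $\varepsilon^{-3}$.

Two further results delimit the ambiguity. First, for a residual set of chambers of class $C^k$, $3\le k\le\infty$, the displacement on an open portion of the surface determines both the chamber and the pressure (see Theorem \ref{th:generic}). The competing chamber is only required to be Lipschitz, with no bound on its size, position or topology. Second, for every Lipschitz chamber whose surface displacement is not $O(|\by|^{-3})$ at infinity, at most countably many pressures fit the data (see Theorem \ref{th:count}); for comparison, the Mogi displacement decays like $|\by|^{-2}$. Thus the free surface destroys the continuous trade-off of the whole space, but it does not restore uniqueness. We do not know whether three different chambers can share the same data, nor whether the condition at infinity can be dropped.

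The construction perturbs two concentric spheres. For scalar overdetermined problems this is usually done by applying the implicit function theorem to the boundaries, see for example \cite{CMS}. Here the two boundaries have to cancel each other's effect, and a perturbation of degree $l$ of the inner one reaches the outer one damped by $\kappa^l$. The linearization therefore has no bounded inverse in H\"older or Sobolev spaces. We take instead the multipole coefficients of the common displacement as unknowns, and we define both boundaries as level sets of its largest principal stress. The remaining boundary condition is imposed by a Weierstrass division, in the Banach algebra form of Grauert and Remmert \cite{GR}. The remainders for the two boundaries lie in one and the same space, and the contraction principle applies. For generic uniqueness we use transversality with respect to the domain, in the form developed by Henry \cite{Henry}. The main point is that a certain second shape derivative has infinite rank. Its symbol is the polarization of the one that governs the Asaro--Tiller--Grinfeld instability of stressed surfaces \cite{AT,Bonacini}.

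The plan of the article is the following. In Section 2 we formulate the inverse problem and give a necessary condition for ambiguity. Section 3 contains the construction of the two chambers. Generic uniqueness is proved in Section 4 and countability in Section 5. An explicit computation on the far field is left to the Appendix.

\subsection*{Notations}
{\small
Vectors and matrices are in bold type, $\mathbf I$ is the identity matrix, $\mathbf A:\mathbf B=\sum a_{ij}b_{ij}$, and $\widehat{\mathbf A}$ is the symmetric part of $\mathbf A$. We write $\R^3_-=\{x_3<0\}$ and identify its boundary with $\R^2$. On the boundary of a chamber, $\bn$ is the unit normal pointing out of the chamber. The derivative along a vector $\bt$ is $\partial_{\bt}$. A set is residual if it contains a countable intersection of dense open sets, and meagre if its complement is residual. The letter $c$ denotes positive constants which may change from line to line.
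}

\section{Description of the inverse problem}

The crust is homogeneous and isotropic, with known Lam\'e constants $\lambda,\mu>0$. Its Poisson ratio $\nu=\lambda/(2\lambda+2\mu)$ thus belongs to $(0,1/2)$. We set
\[
\mathbb C\mathbf A:=\lambda(\operatorname{tr}\mathbf A)\mathbf I+2\mu\widehat{\mathbf A},\qquad \bs(\bv):=\mathbb C\nabla\bv .
\]
By a \emph{solution} in an open set we mean a field with $\dv\bs(\bv)=\bm0$. Solutions are real analytic.

A \emph{chamber} is a nonempty bounded Lipschitz open set $C$ with $\overline C\subset\R^3_-$ such that $D:=\R^3_-\setminus\overline C$ is connected. A \emph{source} is a pair $(C,p)$, where $C$ is a chamber and $p\in\R\setminus\{0\}$. Its displacement $\bu$ solves
\begin{equation}\label{direct}
\dv\bs(\bu)=\bm0\ \text{ in }D,\qquad \bs(\bu)\be_3=\bm0\ \text{ on }\R^2,\qquad \bs(\bu)\bn=p\,\bn\ \text{ on }\partial C .
\end{equation}
The sign convention is that of \cite{ABM}, and by linearity it plays no role. Problem \eqref{direct} has a unique weak solution in
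\[
H^1_w(D):=\bigl\{\bv:\ (1+|\bx|^2)^{-1/2}\bv\in L^2(D),\ \nabla\bv\in L^2(D)\bigr\},
\]
because $\|\widehat{\nabla\bv}\|_{L^2}$ is an equivalent norm on this space by the Hardy and Korn inequalities; see \cite[Section 3]{ABR} and \cite{KO}. The same inequalities hold in a half-space.

Let $\mathbf N(\bx,\by)$ be Mindlin's Neumann function of $\R^3_-$, whose explicit expression is given in \cite{Mindlin,ABM}. Let $\chi$ be a smooth function which vanishes near $\overline C$ and equals $1$ outside a compact subset of $\R^3_-$. Then
\begin{equation}\label{repr}
\chi\bu(\bx)=\int_{\R^3_-}\mathbf N(\bx,\by)\bm f(\by)\,d\by,\qquad \bm f:=\dv\bs(\chi\bu)\in C_c^\infty(\R^3_-).
\end{equation}
In particular $\bu$ is analytic up to $\R^2$, and $\bs(\bu)\to\mathbf 0$ at infinity. The response to a unit force at the origin is the Boussinesq--Cerruti matrix $\mathbf G:=-\mathbf N(\cdot,\bm0)$. For $\by\in\R^2$ and $\alpha,\beta\in\{1,2\}$,
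\begin{equation}\label{cerruti}
G_{\alpha\beta}(\by)=\frac1{2\pi\mu}\Bigl(\frac{(1-\nu)\delta_{\alpha\beta}}{|\by|}+\frac{\nu\,y_\alpha y_\beta}{|\by|^3}\Bigr),\qquad
G_{3\beta}(\by)=-\frac{1-2\nu}{4\pi\mu}\frac{y_\beta}{|\by|^2}.
\end{equation}

Two sources are \emph{equivalent} if their displacements agree on a nonempty open subset of $\R^2$, and hence on all of $\R^2$. The inverse problem is to decide whether equivalent sources coincide. All our arguments rest on the following notions.

\begin{definition}
Let $\bv$ be a solution in an open set $O$. A \textbf{wall} of $\bv$ with pressure $q\in\R$ is a nonempty analytic surface in $O$, not necessarily closed, on which $\bs(\bv)\bn=q\,\bn$. A point of $O$ is a \textbf{wall point} of $\bv$ if there is a unit vector $\bn$ such that, at this point,
\begin{equation}\label{wallpoint}
\bs(\bv)\bn\cdot\bt=0\quad\text{and}\quad\bigl(\partial_{\bt}\bs(\bv)\bigr)\bn\cdot\bn=0\qquad\text{for all }\bt\perp\bn .
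\end{equation}
\end{definition}

Every point of a wall is a wall point. To see this, differentiate $\bs\bn\cdot\bn=q$ along the wall and note that $\bs\bn\cdot\partial_{\bt}\bn=q\,\bn\cdot\partial_{\bt}\bn=0$.

\begin{lemma}\label{lem:wall}
Let $(C_1,p_1)$ and $(C_2,p_2)$ be distinct equivalent sources, with displacements $\bu_1$ and $\bu_2$. Then, possibly after exchanging the indices, a relatively open subset of $\partial C_2$ lies in $D_1$ and is a wall of $\bu_1$ with pressure $p_2$.
\end{lemma}

\begin{proof}
Let $O$ be the component of $D_1\cap D_2$ adjacent to $\R^2$. The two displacements have the same Cauchy data on $\R^2$, so $\bu_1=\bu_2$ in $O$ by Holmgren's theorem. If $\partial O$ met neither $D_1$ nor $D_2$, connectedness would give $D_1=O=D_2$, and the sources would coincide. We may thus assume that there is $\by\in\partial O\cap D_1$. Necessarily $\by\in\partial C_2$.

Take an open neighbourhood $B\subset D_1$ of $\by$ such that $B\cap D_2$ is connected. This set meets $O$, so it is contained in $O$. Hence $\bs(\bu_1)\bn=p_2\bn$ almost everywhere on $\Gamma:=B\cap\partial C_2$, and the function $\Phi:=\det(\bs(\bu_1)-p_2\mathbf I)$ vanishes on $\Gamma$. It is analytic in $D_1$ and tends to $-p_2^3\ne0$ at infinity, so it has finite order of vanishing at every point. Choose a point of $\Gamma$ where this order is minimal, say equal to $j$. Some derivative of $\Phi$ of order $j-1$ has nonzero gradient at this point, and it vanishes on $\Gamma$. Thus, near the point, $\Gamma$ is contained in an analytic surface, and it coincides with it by invariance of domain.
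\end{proof}

\section{Construction of two chambers with the same displacement}

In this section all constants depend only on $\lambda$ and $\mu$. Our main result is the following.

\begin{theorem}[non-uniqueness]\label{th:pair}
There is a constant $K\ge1$ with the following property. Let
\[
d>0,\qquad 0<\kappa<1,\qquad 0<\varepsilon\le\kappa(1-\kappa)/K,
\]
and set $a_1:=\kappa\varepsilon d$, $a_2:=\varepsilon d$. Then there exist two strictly convex chambers $C_1,C_2$ with analytic boundaries, symmetric about the vertical axis, such that $\overline{C_1}\subset C_2$,
\[
\partial C_i=\bigl\{-d\be_3+a_i(1+s_i(\bm\omega))\bm\omega:\ \bm\omega\in\mathbb S^2\bigr\},\qquad
\|s_i\|_{C^2(\mathbb S^2)}\le\frac{K\varepsilon^3}{\kappa^2(1-\kappa)}\le\varepsilon,
\]
and such that, whenever $p_1a_1^3=p_2a_2^3$, the displacements of $(C_1,p_1)$ and $(C_2,p_2)$ coincide in $\overline{\R^3_-}\setminus C_2$.
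\end{theorem}

We look for a single field having two closed walls, in three steps:
\begin{itemize}
\item we reduce the boundary condition to one scalar equation on a level set of the largest principal stress;
\item we turn this equation into a sequence of equations by a division lemma;
\item we solve the equations for both level sets with two families of multipoles.
\end{itemize}

\subsection{Preliminaries}
By scaling we assume $a_2=1$, so that $a_1=\kappa$ and $d=1/\varepsilon$. We move the origin to the centre of the chambers, so that the half-space becomes $\{x_3<d\}$. The letter $a$ stands for either of the radii $\kappa$ and $1$. We set $R:=4/\kappa$ and $\eta:=R^2\varepsilon^3$. By assumption,
\begin{equation}\label{small}
R\varepsilon\le\frac4K,\qquad \eta\le\frac{16(1-\kappa)^2}{K^2}.
\end{equation}

A field is \emph{axisymmetric} if it is equivariant under all rotations and reflections that fix the vertical axis pointwise. We describe such a field in the meridian plane $\bx=(r\sin\theta,0,r\cos\theta)$, $\theta\in\R$, with the frame $\be_r=\bx/r$, $\be_\theta=\partial_\theta\be_r$. Its stress leaves this plane invariant. We put
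\[
\tau(\bv)=(\tau_1,\tau_2,\tau_3):=r^3\bigl(\sigma_{rr}(\bv),\sigma_{r\theta}(\bv),\sigma_{\theta\theta}(\bv)\bigr).
\]
The functions $\tau_1,\tau_3$ are even in $\theta$, and $\tau_2$ is odd. The centre of dilatation
\[
\bu_0(\bx):=-\frac{\bx}{4\mu|\bx|^3}
\]
has $\tau(\bu_0)=(1,0,-\frac12)$. Every sphere centred at the origin is a wall of $\bu_0$.

Let $\bv$ be axisymmetric, with $\tau=\tau(\bv)$ small. In the meridian plane $r^3\bs(\bu_0+\bv)$ has the matrix
\[
\begin{pmatrix}1+\tau_1&\tau_2\\ \tau_2&-\frac12+\tau_3\end{pmatrix}.
\]
Its larger eigenvalue $\Lambda$ and the corresponding eigenvector $\be_r+m\be_\theta$ are given by convergent power series in $\tau$,
\[
\Lambda=1+\tau_1+O(|\tau|^2),\qquad m=\frac{\tau_2}{\Lambda+\frac12-\tau_3}=\frac23\tau_2+O(|\tau|^2).
\]
As functions of $\theta$, $\Lambda$ is even and $m$ is odd. We define
\[
\varrho:=r\Lambda^{-1/3},\qquad \bt:=\be_\theta-m\be_r .
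\]
The larger principal stress is $\varrho^{-3}$, and $\bt$ is the other principal direction in the meridian plane. Therefore the level set $\{\varrho=a\}$ is a wall with pressure $a^{-3}$ as soon as it is tangent to $\bt$, that is, as soon as the odd function
\begin{equation}\label{F}
F(\bv):=-3r\,\partial_{\bt}\log\varrho=3m+(\partial_\theta-m\,r\partial_r)\log\Lambda
\end{equation}
vanishes on it. The function $F(\bv)$ is a convergent power series in $(\tau,\partial_\theta\tau,r\partial_r\tau)$ with no constant term, and its linear part is
\[
L\bv:=2\tau_2+\partial_\theta\tau_1 .
\]

\subsection{A division lemma}
Let $U_a$ be the complex disc $\{|r-a|<a/2\}$. On both discs we have $R|r|\ge2$ and $|r|\le3/2$. Let $\mathcal A_a$ be the space of the series $f=\sum_{k\in\mathbb Z}f_k(r)e^{ik\theta}$, with $f_k$ holomorphic in $U_a$, which are real for real $r,\theta$ and satisfy
\[
\|f\|_a:=\sum_{k\in\mathbb Z}\ \sup_{r\in U_a}\,(R|r|)^{|k|}|f_k(r)|<\infty .
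\]
Since $R|r|\ge1$ and $|j+k|\le|j|+|k|$, this is a real Banach algebra with unit, and its norm dominates the supremum norm. For an axisymmetric field we set
\[
\nn{\bv}:=\max_{a\in\{\kappa,1\}}\ \sum_{i=1}^3\bigl(\|\tau_i\|_a+\|\partial_\theta\tau_i\|_a+\|r\partial_r\tau_i\|_a\bigr),
\]
whenever the restrictions of these functions to $a/2<r<3a/2$ extend to elements of $\mathcal A_a$.

The norm has been chosen so that a series $\sum_{k\ge1}q_kr^{-k}\sin k\theta$ with constant coefficients has norm $\sum_k|q_k|R^k$ \emph{for both values of $a$}. We call such a series \emph{reduced}. We denote by $Y$ the Banach space of the real sequences $(q_k)_{k\ge2}$ with norm $\sum_{k\ge2}|q_k|R^k$. Finally we define
\[
\Pi_af:=\sum_{k\in\mathbb Z}f_k(a)\Bigl(\frac ar\Bigr)^{|k|}e^{ik\theta}.
\]
This operator has norm $1$ on $\mathcal A_a$, and it maps odd functions to reduced series.

\begin{lemma}\label{lem:div}
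There is $\delta_0>0$ such that, if $\bv$ is axisymmetric and $\nn{\bv}\le\delta_0$, then there is a reduced series, depending on $a$ and $\bv$, for which
\begin{equation}\label{reduced}
F(\bv)=\sum_{k\ge1}q_kr^{-k}\sin k\theta\qquad\text{at all real points with }r\in U_a\text{ and }\varrho=a .
\end{equation}
Moreover $(q_k)_{k\ge2}=\mathcal L_a\bv+\mathcal N_a(\bv)$, where $\mathcal L_a\bv\in Y$ consists of the coefficients of index $k\ge2$ of $\Pi_aL\bv$, $\mathcal N_a(\bm0)=0$, and
\begin{equation}\label{quad}
\|\mathcal L_a\bv\|_Y\le c\nn{\bv},\qquad
\|\mathcal N_a(\bv)-\mathcal N_a(\bv')\|_Y\le c\bigl(\nn{\bv}+\nn{\bv'}\bigr)\nn{\bv-\bv'} .
\end{equation}
\end{lemma}

\begin{proof}
Set $Qf:=(f-\Pi_af)/(r/a-1)$. If $\phi_k(r):=(Rr)^{|k|}f_k(r)$, then
\[
(Rr)^{|k|}(Qf)_k(r)=\frac{\phi_k(r)-\phi_k(a)}{r/a-1}.
\]
By the maximum principle the right-hand side is bounded in $U_a$ by $4\sup|\phi_k|$. Hence $Q$ has norm at most $4$ on $\mathcal A_a$. It preserves parity in $\theta$.

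Write $\varrho/a-1=(r/a-1)+g$, where $g:=(r/a)(\Lambda^{-1/3}-1)$. If $\delta_0$ is small, the power series which define $g$ and $F=F(\bv)$ converge in $\mathcal A_a$, and $\|g\|_a\le1/8$. Thus
\[
\widetilde F:=\sum_{j\ge0}(-gQ)^jF
\]
is an odd element of $\mathcal A_a$, and
\[
F=\widetilde F+g\,Q\widetilde F=\Pi_a\widetilde F+(\varrho/a-1)\,Q\widetilde F .
\]
This proves \eqref{reduced} with the reduced series $\Pi_a\widetilde F$. The latter is a bounded analytic function of $(\tau,\partial_\theta\tau,r\partial_r\tau)$ in a ball of the complexification of $\mathcal A_a^9$, where the radius and the bound are absolute constants. It vanishes at the origin and its linear part is $\Pi_aL\bv$. Estimates \eqref{quad} follow.
\end{proof}

\subsection{Multipoles and their images}
Let $P_l$ denote the Legendre polynomial of degree $l$ evaluated at $\cos\theta$, and let a prime denote $\partial_\theta$. For $l\ge2$ we use the classical decaying solutions (see \cite{Lure})
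\[
\bm A_l:=\nabla(r^{-l-1}P_l),\qquad
\bm B_l:=r^{-l}\bigl[l(l+3-4\nu)P_l\,\be_r+(4-4\nu-l)P_l'\,\be_\theta\bigr].
\]
They satisfy $\dv\bm A_l=0$ and $\dv\bm B_l=-2(1-2\nu)l(2l-1)r^{-l-1}P_l$, and their stresses are
\begin{equation}\label{stresses}
\begin{aligned}
\tau(\bm A_l)&=2\mu r^{-l}\Bigl((l+1)(l+2)P_l,\ \ -(l+2)P_l',\ \ P_l''-(l+1)P_l\Bigr),\\
\tau(\bm B_l)&=2\mu r^{2-l}\Bigl(-l(l^2+3l-2\nu)P_l,\ \ (l^2-2+2\nu)P_l',\\
&\hskip3.5cm (4-4\nu-l)P_l''+l(l+3-2\nu-4\nu l)P_l\Bigr).
\end{aligned}
\end{equation}
Consequently
\[
L\bm A_l=2\mu(l+2)(l-1)\,r^{-l}P_l',\qquad L\bm B_l=-2\mu(l+2)(l^2-l+2-2\nu)\,r^{2-l}P_l' .
\]
Recall that
\begin{equation}\label{legendre}
P_l=\sum_{j=0}^l\gamma_j\gamma_{l-j}\,e^{i(l-2j)\theta},\qquad\gamma_j:=4^{-j}\binom{2j}{j},
\end{equation}
and that $\gamma_j\gamma_{l-j}\le\gamma_l$ by Vandermonde's identity. Hence $P_l'=-2l\gamma_lE_l$, where
\[
E_l=\sin l\theta+\sum_{1\le j<l/2}e_{lj}\sin(l-2j)\theta,\qquad0\le e_{lj}\le1 .
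\]
We normalize the multipoles by
\[
\widetilde{\bm A}_l:=-\frac{\bm A_l}{4\mu\gamma_l\,l(l+2)(l-1)},\qquad
\widetilde{\bm B}_l:=\frac{\bm B_l}{4\mu\gamma_l\,l(l+2)(l^2-l+2-2\nu)},
\]
so that $L\widetilde{\bm A}_l=r^{-l}E_l$ and $L\widetilde{\bm B}_l=r^{2-l}E_l$. For $\xi=(\alpha,\beta)\in Y\times Y$ we set
\[
\bv_\xi:=\sum_{l\ge2}\bigl(\alpha_l\widetilde{\bm A}_l+\beta_l\widetilde{\bm B}_l\bigr).
\]

\begin{lemma}\label{lem:multi}
The field $\bv_\xi$ is an axisymmetric solution in $\{r>\kappa/4\}$, and
\begin{equation}\label{vxi}
\nn{\bv_\xi}\le c\|\xi\|,\qquad|\nabla^j\bv_\xi|\le c\|\xi\|\,r^{-2-j}\quad\text{for }r\ge\kappa/2,\ \ 0\le j\le3 .
\end{equation}
The operator $\mathcal T\xi:=(\mathcal L_\kappa\bv_\xi,\mathcal L_1\bv_\xi)$ is invertible on $Y\times Y$, and $\|\mathcal T^{-1}\|\le c/(1-\kappa)$.
\end{lemma}

\begin{proof}
On the unit sphere, the derivatives of any fixed order of the normalized multipoles grow at most polynomially in $l$. By homogeneity, the series converges with all its derivatives for $r>1/R=\kappa/4$. The pointwise bounds follow because $r^{-l}$ and $r^{2-l}$ are at most $(R/2)^l$ for $r\ge\kappa/2$.

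From \eqref{legendre} and $R|r|\ge2$ we get, for every $n\ge0$,
\[
\|r^{-l}\partial_\theta^nP_l\|_a\le l^n\gamma_lR^l\sum_{j=0}^l2^{|l-2j|-l}\le3\,l^n\gamma_lR^l .
\]
By \eqref{stresses}, $\nn{\bm A_l}\le c\,l^3\gamma_lR^l$ and $\nn{\bm B_l}\le c\,l^4\gamma_lR^l$. The normalizing denominators have size $l^3\gamma_l$ and $l^4\gamma_l$, respectively. This proves the first bound in \eqref{vxi}.

Next, $\Pi_a(r^{2-l}E_l)=a^2\,\Pi_a(r^{-l}E_l)$ and
\[
\Pi_a(r^{-l}E_l)=r^{-l}\sin l\theta+\sum_{1\le j<l/2}e_{lj}\,a^{-2j}\,r^{-(l-2j)}\sin(l-2j)\theta .
\]
Since $Ra\ge4$, the last sum has norm at most $R^l\sum_{j\ge1}(Ra)^{-2j}\le R^l/15$. Thus
\[
\mathcal L_a\bv_\xi=(\mathrm{Id}+\mathcal E_a)(\alpha+a^2\beta),\qquad\|\mathcal E_a\|_{Y\to Y}\le1/15 .
\]
It remains to observe that $(\alpha,\beta)\mapsto(\alpha+\kappa^2\beta,\alpha+\beta)$ has an inverse of norm at most $c/(1-\kappa)$.
\end{proof}

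We now take the free surface into account. For a decaying solution $\bv$ in $\{r>1\}$, let $\mathcal H\bv\in H^1_w(\{x_3<d\})$ be the solution in the whole half-space for which $\bv+\mathcal H\bv$ is traction-free on $\{x_3=d\}$.

\begin{lemma}\label{lem:image}
Let $\bv$ be an axisymmetric solution in $\{r>1\}$ with $|\nabla\bv|\le r^{-3}$. If $K$ is large enough, then $\mathcal H\bv$ is well defined and axisymmetric, and
\[
\nn{\mathcal H\bv}\le c\eta,\qquad|\nabla^j\mathcal H\bv|\le c\varepsilon^3\quad\text{for }r\le2,\ \ 1\le j\le3 .
\]
\end{lemma}

\begin{proof}
Let $\bzeta^*$ be the even reflection of a test field $\bzeta$ across $\{x_3=d\}$. The weak formulation for $\mathcal H\bv$ is
\[
\int_{x_3<d}\bs(\mathcal H\bv):\nabla\bzeta=-\int_{x_3=d}\bs(\bv)\be_3\cdot\bzeta=\int_{x_3>d}\bs(\bv):\nabla\bzeta^* .
\]
By Korn's inequality it has a unique solution, which is therefore axisymmetric, and
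\[
\|\nabla\mathcal H\bv\|_{L^2}\le c\|\nabla\bv\|_{L^2(\{x_3>d\})}\le c\,d^{-3/2}.
\]
We apply the interior analyticity estimates for the Lam\'e system in the ball $\{r<d\}$. They show that the moduli of the Taylor coefficients of degree $n$ of $\nabla\mathcal H\bv$ at the origin have sum at most $c^{n+1}\varepsilon^{n+3}$. This gives the pointwise bounds.

Each $\tau_i$ is a combination of Cartesian components of the stress, multiplied by $r^3$ and by two factors equal to $\sin\theta$ or $\cos\theta$. We have $\|r\|_a\le3/2$ and $\|\sin\theta\|_a,\|\cos\theta\|_a\le3R/2$. Inserting the Taylor series, we find
\[
\nn{\mathcal H\bv}\le\sum_{n\ge0}c^{n+1}(n+3)R^{n+2}\varepsilon^{n+3}\le c\eta,
\]
because $R\varepsilon\le4/K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pair}]
For $\xi\in Y\times Y$ put
\[
\bm V_\xi:=\bv_\xi+\mathcal H(\bu_0+\bv_\xi),\qquad\bu:=\bu_0+\bm V_\xi .
\]
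The field $\bu$ is a solution in $\{x_3<d,\ r>\kappa/4\}$. It is traction-free on $\{x_3=d\}$ and belongs to $H^1_w(\{x_3<d,\ r>\kappa/2\})$.

\smallskip
{\sl 1. Choice of the coefficients.}
We require $\mathcal L_a\bm V_\xi+\mathcal N_a(\bm V_\xi)=0$ for $a=\kappa$ and $a=1$. This is the fixed point equation
\[
\xi=\Psi(\xi):=-\mathcal T^{-1}\Bigl(\mathcal L_a\mathcal H(\bu_0+\bv_\xi)+\mathcal N_a(\bm V_\xi)\Bigr)_{a=\kappa,1}.
\]
By Lemmas \ref{lem:div}--\ref{lem:image}, $\|\Psi(0)\|\le c_0\eta/(1-\kappa)$ for some $c_0\ge1$. Set $\delta:=2c_0\eta/(1-\kappa)$. By \eqref{small},
\[
\eta\le\delta,\qquad\frac\delta{1-\kappa}\le\frac{32c_0}{K^2}.
\]
On the ball $\|\xi\|\le\delta$ we have $\nn{\bm V_\xi}\le c\delta$ and $\nn{\bm V_\xi-\bm V_{\xi'}}\le c\|\xi-\xi'\|$. Hence, for large $K$, the map $\Psi$ is defined on this ball and has Lipschitz constant at most $c(\eta+\delta)/(1-\kappa)\le1/2$. It maps the ball into itself and has a fixed point $\xi$, which we keep from now on.

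\smallskip
{\sl 2. The chambers.}
In the shell $\kappa/2\le r\le2$ we have $|\nabla^j\bm V_\xi|\le c\delta r^{-2-j}$ for $1\le j\le3$. The eigenvalues of the $3\times3$ matrix $r^3\bs(\bu_0)$ are $1,-\frac12,-\frac12$. So the largest eigenvalue of $r^3\bs(\bu)$ is simple and equals $\Lambda$. It follows that $\varrho$ is an analytic function of $\bx$ in the shell, including the axis, and that
\[
r^j\,|\nabla^j(\varrho/r-1)|\le c\delta,\qquad j=0,1,2 .
\]
By the implicit function theorem, $\{\varrho=a_i\}$ is an analytic radial graph $r=a_i(1+s_i)$ with
\[
\|s_i\|_{C^2}\le c\delta=\frac{32\,c\,c_0\,\varepsilon^3}{\kappa^2(1-\kappa)}.
\]
Let $C_i$ be the region that it encloses. For large $K$ these regions are strictly convex and satisfy the stated bounds. Moreover $\overline{C_1}\subset C_2$, because $\delta/(1-\kappa)$ is small.

\smallskip
{\sl 3. The last coefficient.}
Fix $i$ and let $a=a_i$. By Step 1 and \eqref{reduced}, on $\partial C_i$ we have $F(\bm V_\xi)=q_1r^{-1}\sin\theta$ for some constant $q_1$. We show that the balance of forces implies $q_1=0$.

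On $\partial C_i$ the larger principal stress is $a^{-3}$. Hence the restriction of $\bs(\bu)-a^{-3}\mathbf I$ to the meridian plane is a negative multiple of $\bt\otimes\bt$. The normal $\bn=\nabla\varrho/|\nabla\varrho|$ lies in this plane, and $\bt\cdot\bn$ is a negative multiple of $F(\bm V_\xi)$ by \eqref{F}. Therefore
\begin{equation}\label{defect}
\bs(\bu)\bn-a^{-3}\bn=q_1\,h\sin\theta\;\bt\qquad\text{on }\partial C_i,
\end{equation}
with a positive continuous function $h$.

The left-hand side has zero integral over $\partial C_i$. Indeed, $\bu_0+\bv_\xi$ is a solution in $\R^3\setminus C_i$ with stress $O(r^{-3})$, its image $\mathcal H(\bu_0+\bv_\xi)$ is a solution inside $C_i$, and $\int_{\partial C_i}\bn=\bm0$. On the other hand, $m$ vanishes for $\theta=0,\pi$ and $|\partial_\theta m|\le c\delta$. So $|m|\le\frac12\sin\theta$ on $[0,\pi]$, and
\[
\bt\cdot\be_3=-\sin\theta-m\cos\theta\le-\tfrac12\sin\theta .
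\]
Integrating the vertical component of \eqref{defect}, we obtain $q_1=0$.

Thus $\bs(\bu)\bn=a_i^{-3}\bn$ on $\partial C_i$ for $i=1,2$. By uniqueness for \eqref{direct}, the restrictions of $\bu$ are the displacements of both sources $(C_i,a_i^{-3})$. The assertion follows by linearity.
\end{proof}

The result is consistent with \cite{McTigue}, where the chamber is known to be a ball. For fixed $\kappa$, our chambers deviate from balls by a relative amount $O(\varepsilon^3)$, which is the relative size of McTigue's correction.

\section{Generic determination of pressure and shape}

For $3\le k\le\infty$ let $\mathcal C^k$ be the set of the chambers with boundary of class $C^k$. A basic neighbourhood of $C$ consists of the sets $C_{\bphi}:=(\mathbf{id}+\bphi)(C)$ with $\bphi$ small in $C^k$. Writing boundaries as normal graphs over a smooth surface, one sees that $\mathcal C^k$ is locally homeomorphic to a space of $C^k$ functions. It is therefore a Baire space, and its residual subsets are dense.

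\begin{theorem}[generic uniqueness]\label{th:generic}
For $3\le k\le\infty$ there is a residual set $\mathcal G\subset\mathcal C^k$ with the following property. If $C\in\mathcal G$, $p\ne0$, and $(C',p')$ is any source equivalent to $(C,p)$, then $C'=C$ and $p'=p$.
\end{theorem}

In view of Lemma \ref{lem:wall}, the main task is to show that the displacement of a generic chamber has no wall.

\subsection{Perturbations of the chamber}
Fix $C\in\mathcal C^k$, a closed segment $I\subset D$, and a compact neighbourhood $\mathcal K\subset\R^3_-\setminus I$ of $\partial C$. Let $X$ be the separable Fr\'echet space of the $C^k$ vector fields supported in $\mathcal K$, and let $\mathcal U:=\{\bphi\in X:\|\nabla\bphi\|_\infty<1/2\}$. We shall use three times the following elementary form of the transversality theorem.

\begin{lemma}\label{lem:trans}
Let $\mathcal M$ be a compact manifold of dimension $n$, possibly with boundary, and let $Z\subset\mathcal U\times\mathcal M$. Suppose that near each point of $Z$ there is a smooth map $\Phi$ with values in $\R^{n+1}$ which vanishes on $Z$ and for which $D_{\bphi}\Phi$ is onto at that point. Then the projection of $Z$ on $\mathcal U$ is meagre.
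\end{lemma}

\begin{proof}
Given a point of $Z$, choose a subspace $E\subset X$ of dimension $n+1$ on which $D_{\bphi}\Phi$ is invertible throughout a neighbourhood $\mathcal U'\times\mathcal M'$ of the point, with $\mathcal U'$ open and $\mathcal M'$ compact. The projection of the zeros of $\Phi$ in this neighbourhood is closed in $\mathcal U'$. By the implicit function theorem, it meets each translate of $E$ in a countable union of smooth images of subsets of $\mathcal M$, hence in a null set. So it is nowhere dense. Countably many such neighbourhoods cover $Z$.
\end{proof}

Let $\bu$ be the displacement of $(C,1)$ and let $\bw:=\bu-\bx/(3\lambda+2\mu)$. Let $\mathcal M$ be the compact six-dimensional manifold of all $\omega=(\bx,\bn,\bt,\bt')$ such that $\bx\in I$, $|\bn|=1$, $\bt,\bt'\perp\bn$ and $|\bt|^2+|\bt'|^2=1$. To each $\omega$ we associate the distribution
\[
\ell_\omega(\bv):=\bs(\bv)(\bx)\,\bn\cdot\bt+\bigl(\partial_{\bt'}\bs(\bv)\bigr)(\bx)\,\bn\cdot\bn .
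\]
Note that $\ell_\omega(\bw)=\ell_\omega(\bu)$. Let $\bz^\omega$ be the field which satisfies $-\dv\bs(\bz^\omega)=\ell_\omega$ in $D$, is traction-free on $\partial D$, and is of class $H^1_w$ away from $\bx$. It is obtained by adding an element of $H^1_w(D)$ to derivatives of the Kelvin matrix, and it depends smoothly on $\omega$ away from $I$.

Both $\bw$ and $\bz^\omega$ are traction-free on $\partial C$. They are of class $C^2$ up to $\partial C$ by the Schauder estimates \cite{ADN}. \emph{Neither of them is a rigid displacement.} For $\bw$ this follows from $\bs(\bw)\to-\mathbf I$ at infinity. If $\bz^\omega$ were rigid in $D\setminus\{\bx\}$, it would vanish there. It would then be a distribution supported at $\bx$, and $\ell_\omega$ would annihilate every solution defined near $\bx$. But if $\bt\ne\bm0$, then $\ell_\omega$ does not annihilate the linear solution with stress $\bn\otimes\bt+\bt\otimes\bn$. If $\bt=\bm0$, it does not annihilate the quadratic solution with stress $(\bt'\cdot\by)\,\bn\otimes\bn$ at the point $\by$.

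For $\bphi\in\mathcal U$ and $\mathbf F:=\mathbf I+\nabla\bphi$, define
\[
\fa_{\bphi}(\bv,\bzeta):=\int_D\mathbb C(\nabla\bv\,\mathbf F^{-1}):(\nabla\bzeta\,\mathbf F^{-1})\,\det\mathbf F,\qquad\fb_{\bphi}:=\fa_{\bphi}-\fa_0 .
\]
The symmetric form $\fb_{\bphi}$ is an integral over $D\cap\mathcal K$, and it is defined for all fields of class $H^1$ there. Let $\bv$ be either $\bw$ or $\bz^\omega$. We denote by $\bv_{\bphi}$ the corresponding field for the chamber $C_{\bphi}$, composed with $\mathbf{id}+\bphi$. By a change of variables, $\bv_{\bphi}-\bv\in H^1_w(D)$ is characterized by
\begin{equation}\label{pull}
\fa_0(\bv_{\bphi}-\bv,\bzeta)=-\fb_{\bphi}(\bv_{\bphi},\bzeta)\qquad\text{for all }\bzeta\in H^1_w(D).
\end{equation}
The form $\fa_{\bphi}$ is coercive, and its coefficients are analytic functions of $\nabla\bphi$. By the Lax--Milgram theorem and the Schauder estimates, $\bv_{\bphi}-\bv$ depends smoothly on $(\bphi,\omega)$ in $H^1_w(D)$, in $C^{1,1/2}$ up to $\partial C$, and in $C^\infty$ near $I$.

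To compute derivatives at some $\bphi_0\in\mathcal U$ we may always assume $\bphi_0=\bm0$. It suffices to replace $C$ by $C_{\bphi_0}$ and to make the invertible affine substitution $\bphi=\bphi_0+\bpsi\circ(\mathbf{id}+\bphi_0)$.

For $\bpsi\in X$ write $\fb_{s\bpsi}=s\fb^{(1)}+s^2\fb^{(2)}+O(s^3)$ and $\bv_{s\bpsi}=\bv+s\dot{\bv}+O(s^2)$. Then
\begin{equation}\label{dot}
\fa_0(\dot{\bv},\bzeta)=-\fb^{(1)}(\bv,\bzeta),
\end{equation}
where
\[
\fb^{(1)}(\bv,\bzeta)=\int_D(\dv\bpsi)\,\bs(\bv):\nabla\bzeta-\mathbb C(\nabla\bv\nabla\bpsi):\nabla\bzeta-\bs(\bv):(\nabla\bzeta\nabla\bpsi).
\]
Since $\bv$ is a traction-free solution on the support of $\bpsi$, integration by parts gives, for smooth $\bzeta$,
\begin{equation}\label{hadamard}
\begin{aligned}
\fa_0\bigl((\nabla\bv)\bpsi,\bzeta\bigr)+\fb^{(1)}(\bv,\bzeta)
&=\int_D\sum_j\partial_j\bigl(\psi_j\bs(\bv)\bigr):\nabla\bzeta-\bs(\bv):(\nabla\bzeta\nabla\bpsi)\\
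&=-\int_{\partial C}(\bpsi\cdot\bn)\,\bs(\bv):\nabla\bzeta .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:stress}
There is a residual set $\mathcal U_1\subset\mathcal U$ such that, for all $\bphi\in\mathcal U_1$ and all $\omega\in\mathcal M$, the fields $\bw$ and $\bz^\omega$ of the chamber $C_{\bphi}$ have nonzero stress on a dense open subset of $\partial C_{\bphi}$.
\end{lemma}

\begin{proof}
Let $\bv$ stand for $\bw$ or $\bz^\omega$, and let $\Gamma$ belong to a countable base of connected open subsets of $\partial C$. Let $Z$ be the set of the pairs $(\bphi,\omega)$ for which the transported stress $\mathbb C(\nabla\bv_{\bphi}\mathbf F^{-1})$ vanishes on $\Gamma$. It is enough to show that $Z$ has meagre projection. Consider a point of $Z$, with $\bphi=\bm0$, so that $\bs(\bv)=\mathbf 0$ on $\Gamma$.

We claim that $\nabla\bs(\bv)$ does not vanish identically on $\Gamma$. The second derivatives of $\bv$ are linear combinations of the first derivatives of its strain. If the claim were false, they would vanish on $\Gamma$, and $\bv$ would have the Cauchy data of a rigid displacement there. The difference, extended by zero across $\Gamma$, would be a solution vanishing on an open set. So $\bv$ would be rigid, which has been excluded.

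Choose seven distinct points $\by_j\in\Gamma$, and for each of them an entry of $\bs(\bv)$ with nonzero gradient at $\by_j$. Let $\Phi_j(\bphi,\omega)$ be the same entry of the transported stress at $\by_j$. If the support of $\bpsi$ meets $\partial C$ only in $\Gamma$, then \eqref{dot} and \eqref{hadamard} give $\dot{\bv}=(\nabla\bv)\bpsi$. The derivative of the transported stress in the direction $\bpsi$ is then
\[
\mathbb C(\nabla\dot{\bv}-\nabla\bv\nabla\bpsi)=(\bpsi\cdot\nabla)\bs(\bv).
\]
The vectors $\bpsi(\by_j)$ are arbitrary. Hence $D_{\bphi}\Phi$ is onto $\R^7$, and Lemma \ref{lem:trans} applies.
\end{proof}

\subsection{The second shape derivative}
Set $J(\bphi,\omega):=\ell_\omega(\bw_{\bphi})$. This is the value of $\ell_\omega$ on the displacement of $(C_{\bphi},1)$.

\begin{lemma}\label{lem:hess}
For all $\bphi\in\mathcal U_1$ and $\omega\in\mathcal M$, the bilinear form $D^2_{\bphi}J(\bphi,\omega)$ has infinite rank.
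\end{lemma}

\begin{proof}
We assume $\bphi=\bm0$ and write $\bz=\bz^\omega$. By \eqref{pull} and Betti's formula,
\[
J(s\bpsi,\omega)-J(\bm0,\omega)=-\fb_{s\bpsi}(\bw_{s\bpsi},\bz).
\]
The coefficient of $s^2$ is the quadratic form
\[
J_2(\bpsi)=-\fb^{(2)}(\bw,\bz)-\fb^{(1)}(\dot{\bw},\bz).
\]
As $\nabla\bw$ and $\nabla\bz$ are bounded in $D\cap\mathcal K$, we have $\|\nabla\dot{\bw}\|_{L^2}\le c\|\nabla\bpsi\|_{L^2}$ and $|J_2(\bpsi)|\le c\|\nabla\bpsi\|_{L^2}^2$. If $J_2$ had finite rank, it would tend to zero along every sequence in $X$ that converges weakly to zero in $H^1$. We construct a sequence for which this fails.

By Lemma \ref{lem:stress} there is $\by\in\partial C$ such that, with $\mathbf A:=\nabla\bw(\by)$ and $\mathbf B:=\nabla\bz(\by)$, both $\mathbf S:=\mathbb C\mathbf A$ and $\mathbf T:=\mathbb C\mathbf B$ are nonzero. Let $\be:=-\bn(\by)$ and $H:=\{\bx\cdot\be<0\}$. Since $\mathbf S\be=\mathbf T\be=\bm0$, we can regard $\mathbf S$ and $\mathbf T$ as symmetric operators on the plane $\partial H$. For a real function $h\in C_c^\infty(\R^3)$ put
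\[
\bpsi:=h\be,\qquad\bpsi_\delta(\bx):=\delta^{-1/2}\bpsi\bigl((\bx-\by)/\delta\bigr).
\]
For small $\delta$ the field $\bpsi_\delta$ belongs to $X$, and it converges weakly to zero in $H^1$ as $\delta\to0$.

Let $\dot{\bw}_\delta$ be the derivative $\dot{\bw}$ in the direction $\bpsi_\delta$. The rescaled fields $\delta^{1/2}\dot{\bw}_\delta(\by+\delta\bx)$ have gradients bounded in $L^2$, and their domains converge locally to $H$ in the $C^1$ sense. For the rest of the proof, $\fa_0$, $\fb^{(1)}$ and $\fb^{(2)}$ denote the forms on $H$ associated with $\bpsi$. By \eqref{dot}, every weak limit of the rescaled gradients is the gradient of a field $\bm W$ of finite energy in $H$ such that
\[
\fa_0(\bm W,\bzeta)=-\fb^{(1)}(\mathbf A\bx,\bzeta)\qquad\text{for all }\bzeta\in C_c^\infty(\overline H).
\]
By Korn's inequality this determines $\nabla\bm W$. After rescaling, the integrals in $J_2(\bpsi_\delta)$ extend over a fixed bounded set, and all factors other than the rescaled gradient of $\dot{\bw}_\delta$ converge uniformly. Hence
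\[
J_2(\bpsi_\delta)\to J_\infty:=-\fb^{(2)}(\mathbf A\bx,\mathbf B\bx)-\fb^{(1)}(\bm W,\mathbf B\bx).
\]

We now compute $J_\infty$. Identity \eqref{hadamard} on $H$ and a tangential integration by parts give
\begin{equation}\label{flat}
\fa_0(\mathbf A\bpsi,\bzeta)+\fb^{(1)}(\mathbf A\bx,\bzeta)=-\int_{\partial H}\mathbf S\nabla h\cdot\bzeta,
\end{equation}
and the same holds with $\mathbf B,\mathbf T$ in place of $\mathbf A,\mathbf S$. Thus $\bm W':=\bm W-\mathbf A\bpsi$ is the displacement of $H$ under the tangential traction $\mathbf S\nabla h$. Next, the integrand of $\fa_{s\bpsi}(\mathbf A\bx+s\mathbf A\bpsi,\mathbf B\bx+s\mathbf B\bpsi)$ equals $(\mathbf S:\mathbf B)\det(\mathbf I+s\nabla\bpsi)$. It is affine in $s$, because $\nabla\bpsi$ has rank at most one. Taking the coefficient of $s^2$, we get
\[
\fb^{(2)}(\mathbf A\bx,\mathbf B\bx)+\fb^{(1)}(\mathbf A\bpsi,\mathbf B\bx)+\fb^{(1)}(\mathbf A\bx,\mathbf B\bpsi)+\fa_0(\mathbf A\bpsi,\mathbf B\bpsi)=0 .
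\]
The last two terms add up to $-\fa_0(\bm W',\mathbf B\bpsi)$. Using \eqref{flat} for $\mathbf B$, we obtain
\[
J_\infty=-\fa_0(\mathbf B\bpsi,\bm W')-\fb^{(1)}(\mathbf B\bx,\bm W')=\int_{\partial H}\mathbf T\nabla h\cdot\bm W' .
\]
By \eqref{cerruti}, the map from tangential traction to tangential displacement has symbol $(\mu|\bxi|)^{-1}(\mathbf I-\nu\,\bxi\otimes\bxi/|\bxi|^2)$. If $\mathcal Fh$ is the unitary Fourier transform of $h|_{\partial H}$, it follows that
\[
J_\infty=\frac1\mu\int_{\R^2}\frac{\Theta(\bxi)}{|\bxi|^3}\,|\mathcal Fh(\bxi)|^2\,d\bxi,\qquad
\Theta(\bxi):=|\bxi|^2\,\mathbf S\bxi\cdot\mathbf T\bxi-\nu\,(\mathbf S\bxi\cdot\bxi)(\mathbf T\bxi\cdot\bxi).
\]

If $J_\infty=0$ for all $h$, then the even polynomial $\Theta$ vanishes identically. Since $\nu\ne0$, the irreducible polynomial $|\bxi|^2$ must then divide $\mathbf S\bxi\cdot\bxi$ or $\mathbf T\bxi\cdot\bxi$. By symmetry we may suppose that $\mathbf S=s_0\mathbf I$ on $\partial H$, with $s_0\ne0$. But then $\Theta=(1-\nu)s_0|\bxi|^2\,\mathbf T\bxi\cdot\bxi$, which is not identically zero. So $J_\infty\ne0$ for some $h$.
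\end{proof}

\begin{proof}[Proof of Theorem \ref{th:generic}]
Consider first the set of the pairs $(\bphi,\omega)\in\mathcal U_1\times\mathcal M$ at which $D_{\bphi}J=0$. At such a point, Lemma \ref{lem:hess} provides $\bpsi_1,\dots,\bpsi_7\in X$ for which the functions $D_{\bphi}J[\bpsi_j]$ have linearly independent differentials in $\bphi$. By Lemma \ref{lem:trans} there is a residual set $\mathcal U_2\subset\mathcal U$ such that
\begin{equation}\label{submersion}
D_{\bphi}J(\bphi,\omega)\ne0\qquad\text{for all }\bphi\in\mathcal U_2,\ \omega\in\mathcal M .
\end{equation}

Consider next the set of the points $(\bphi,\bx,\bn)\in\mathcal U_2\times I\times\mathbb S^2$ at which the displacement of $(C_{\bphi},1)$ satisfies \eqref{wallpoint}. In a local orthonormal frame of $\bn^\perp$, condition \eqref{wallpoint} consists of four scalar equations. For fixed $(\bx,\bn)$, each nontrivial linear combination of their left-hand sides is a nonzero multiple of some $J(\cdot,\omega)$. By \eqref{submersion} their differentials in $\bphi$ are independent. Since $I\times\mathbb S^2$ has dimension three, Lemma \ref{lem:trans} shows that, for a residual set of $\bphi$, there is no wall point on $I$.

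For a closed segment $I\subset\R^3_-$, let $\mathcal B_I$ be the set of the chambers $C\in\mathcal C^k$ such that $I\subset D$ and the displacement has a wall point on $I$. This property does not depend on $p$. By continuous dependence and compactness, $\mathcal B_I$ is relatively closed in the open set $\{C:I\subset D\}$. We have just proved that it has empty interior, so it is nowhere dense. Every wall in $D$ meets a segment $I\subset D$ with rational endpoints. Hence the chambers whose displacement has a wall form a meagre set.

The chambers whose boundary has an analytic open portion also form a meagre set, by a classical argument. For such a chamber there are, after a permutation of the coordinates, a rational box and an integer $j$ such that $\partial C$ is given in the box by the graph of a function $g$ with $|\partial^\gamma g|\le j^{|\gamma|+1}\gamma!$ for all $\gamma$. These bounds pass to uniform limits, and they are destroyed by adding to $g$ an arbitrarily small nonzero function of class $C_c^\infty$. So each of these countably many conditions defines a nowhere dense set.

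Let $\mathcal G$ be the complement of the two meagre sets. If $C\in\mathcal G$, then no portion of $\partial C'$ is a wall of the displacement of $(C,p)$, and no portion of $\partial C$ is a wall of the displacement of $(C',p')$. By Lemma \ref{lem:wall} the two sources coincide.
\end{proof}

\section{Absence of a continuous trade-off}

In the whole space, the field $\bu_0$ is generated by a continuum of balls with different pressures. The next result shows that the pairs of Theorem \ref{th:pair} are not part of such a family.

\begin{theorem}[countability]\label{th:count}
Let $(C,p)$ be a source such that $|\by|^3|\bu(\by)|$ is unbounded on $\R^2$. Then the pressures of the sources equivalent to $(C,p)$ form a finite or countable set.
\end{theorem}

We first describe the far field. The density $\bm f$ in \eqref{repr} has zero resultant and zero moment, because the load $p\bn$ on $\partial C$ does. In particular the matrix $\int\bm f\otimes\by\,d\by$ is symmetric. The kernel $\mathbf N(\bx,\by)$ is homogeneous of degree $-1$, and it is smooth for $|\bx|=1$, $x_3\le0$ and $\by$ small. We expand it at $\by=\bm0$. The term of order zero gives no contribution to \eqref{repr}, and the term of order one involves only the strains at $\by=\bm0$ of the rows of $\mathbf N(\bx,\cdot)$. By reciprocity these rows are traction-free on $\R^2$. Their strains $e_{ij}$ therefore satisfy $e_{13}=e_{23}=0$ and $(1-\nu)e_{33}=-\nu(e_{11}+e_{22})$ there. Using the invariance under horizontal translations, we find a symmetric $2\times2$ matrix $\mathbf M$ such that
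\begin{equation}\label{far}
\nabla^j(\bu-\bu^\infty)=O(|\bx|^{-3-j})\quad(j=0,1,2),\qquad
u^\infty_i:=-\sum_{\alpha,\beta=1}^2M_{\alpha\beta}\,\partial_\alpha G_{i\beta}.
\end{equation}
The field $\bu^\infty$ is homogeneous of degree $-2$, and the hypothesis of the theorem says that $\mathbf M\ne\mathbf 0$. This is the case for the sources of Theorem \ref{th:pair} when $K$ is large. Indeed, for them $\int\bm f\otimes\by\,d\by$ is close to the nonzero multiple of $\mathbf I$ associated with $\bu_0$, for which $\mathbf M\neq\mathbf 0$ because $\nu<1/2$.

We call a point \emph{regular} for a solution if the principal stresses are distinct there and it is not a wall point. The following fact is proved in the Appendix.

\begin{proposition}\label{prop:far}
If $\mathbf M\ne\mathbf 0$, then $\bu^\infty$ has a regular point in $\R^3_-$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:count}]
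Being regular is an open condition on the pair $(\bs,\nabla\bs)$, and it is unchanged if $\bs$ and $\nabla\bs$ are multiplied by two positive numbers. By \eqref{far} and Proposition \ref{prop:far}, $\bu$ has a regular point.

This condition is also the nonvanishing of a polynomial. Let $f_i$ be the eigenvalues of $\bs$, let $\Delta:=\prod_{i<j}(f_i-f_j)^2$, and for $\Delta\ne0$ set
\[
\mathbf P_i:=\prod_{j\ne i}\frac{\bs-f_j\mathbf I}{f_i-f_j},\qquad
\bm g_i:=(\partial_l\bs:\mathbf P_i)_{l=1,2,3},\qquad
\mathcal P:=\Delta^N\prod_{i=1}^3\bigl|(\mathbf I-\mathbf P_i)\bm g_i\bigr|^2 .
\]
For a large integer $N$, the quotient $\mathcal P/\Delta$ is a polynomial in $(\bs,\nabla\bs,f_1,f_2,f_3)$ which is symmetric in the $f_i$. Hence $\mathcal P$ is a polynomial in $(\bs,\nabla\bs)$. It is nonzero exactly at the regular points.

The displacements of all the sources equivalent to $(C,p)$ are analytic continuations of $\bu$. Each continuation is reached along a finite chain of rational balls. So there are countably many solutions $\bv_j$, defined in balls $B_j$ and obtained from $\bu$ by analytic continuation, such that every germ of each of these displacements is a germ of some $\bv_j$. The analytic function $\mathcal P_j:=\mathcal P(\bs(\bv_j),\nabla\bs(\bv_j))$ is not identically zero, because $\bu$ has a regular point. Its zero set is covered by the countably many smooth surfaces $\{\partial^\gamma\mathcal P_j=0,\ \nabla\partial^\gamma\mathcal P_j\ne\bm0\}$, so it has $\sigma$-finite area.

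Each wall of $\bv_j$ is a subset of positive area of this zero set. The walls through a given point have at most three different pressures, since these are principal stresses. Hence the pressures of all the walls of all the $\bv_j$ form an at most countable set. By Lemma \ref{lem:wall}, of any two distinct sources equivalent to $(C,p)$, at least one has its pressure in this set. So all of them do, with at most one exception.
\end{proof}

\section*{Appendix. Regular points of the far field}

\begin{proof}[Proof of Proposition \ref{prop:far}]
Let $f_i$ be the principal stresses of $\bu^\infty$ and $\bn_i$ the principal directions. Where the $f_i$ are distinct, $\partial_{\bt}f_i=(\partial_{\bt}\bs)\bn_i\cdot\bn_i$. Such a point is therefore regular if and only if no $\nabla f_i$ is a multiple of $\bn_i$.

After a rotation, $\mathbf M=2\pi\mu\operatorname{diag}(m_0-m_2,m_0+m_2)$. Let $(\rho,\phi)$ be polar coordinates on $\R^2$, and set $X:=m_2\cos2\phi$, $Y:=m_2\sin2\phi$. By \eqref{cerruti}, on $\R^2$ we have
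\[
\rho^2u^\infty_\rho=(1-\nu)m_0-(1+\nu)X,\qquad\rho^2u^\infty_\phi=(1-2\nu)Y,\qquad\rho^2u^\infty_3=(1-2\nu)X .
\]
We measure stresses in units of $2\mu$. On the traction-free plane, the horizontal block of the stress is $\mathbf s=\mathbf e+\frac\nu{1-\nu}(\operatorname{tr}\mathbf e)\mathbf I$, where $\mathbf e$ is the horizontal block of the strain. With $\bm b:=\dv\mathbf s$, the divergence being taken in the plane, we find
\begin{gather*}
\rho^3s_{\rho\rho}=(\nu-2)m_0+(2+5\nu)X,\qquad\rho^3s_{\phi\phi}=(1-2\nu)(m_0+X),\qquad\rho^3s_{\rho\phi}=-\tfrac12(1-8\nu)Y,\\
\rho^4b_\rho=3m_0-6X,\qquad\rho^4b_\phi=-\tfrac32Y,\qquad\rho^5\dv\bm b=-9m_0+15X .
\end{gather*}

\vskip.2cm
{\bf Non-axisymmetric case: $m_2\ne0$.}
We look for a regular point just below the plane, and we write $\nabla'$ for the horizontal gradient. The equilibrium equations give
\[
(\sigma_{13},\sigma_{23})=-x_3\bm b+O(x_3^2),\qquad\sigma_{33}=\tfrac12x_3^2\dv\bm b+O(x_3^3).
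\]
Near a point $\by\in\R^2$ where $\det\mathbf s\ne0$, the principal stress that vanishes on the plane is
\[
f_3=x_3^2\,g+O(x_3^3),\qquad g:=\tfrac12\dv\bm b-\bm b\cdot\mathbf s^{-1}\bm b,
\]
and its principal direction is $(\bn',1)$, with $\bn'=x_3\mathbf s^{-1}\bm b+O(x_3^2)$. Since $g$ is homogeneous of degree $-5$,
\[
\by\cdot(\nabla'f_3-\bn'\,\partial_3f_3)=-x_3^2\,g\,\bigl(5+2\,\by\cdot\mathbf s^{-1}\bm b\bigr)+O(x_3^3).
\]
If the coefficient of $x_3^2$ is nonzero, then $\nabla f_3$ is not a multiple of $\bn_3$ for small $x_3<0$.

On the plane, $f_1$ and $f_2$ are the eigenvalues of $\mathbf s$. There $\partial_3u^\infty_\alpha=-\partial_\alpha u^\infty_3$ for $\alpha=1,2$ and $\partial_3\sigma_{33}=0$. The function $u^\infty_3$ is harmonic in the two horizontal variables, so its horizontal Hessian $\mathbf H$ is trace-free. It follows that the vertical derivative of the horizontal block of the stress equals $-\mathbf H$. Moreover
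\[
\mathbf s:\mathbf H=(f_1-f_2)\,\mathbf H\bn_1\cdot\bn_1=(f_2-f_1)\,\mathbf H\bn_2\cdot\bn_2 .
\]
If $\mathbf s:\mathbf H\ne0$ at $\by$, then $f_1\ne f_2$, and $\partial_3f_1$ and $\partial_3f_2$ are nonzero while $\bn_1$ and $\bn_2$ are horizontal. So $\nabla f_i$ is not a multiple of $\bn_i$ near $\by$, for $i=1,2$.

It remains to find $\by$ where all these conditions hold. On the circle $\rho=1$ we substitute $Y^2=m_2^2-X^2$. The four relevant functions become polynomials in $X$, with the following leading terms:
\[
\begin{aligned}
\det\mathbf s&=\tfrac34(3-4\nu+8\nu^2)\,X^2+\dots,\\
g\,\det\mathbf s&=-\tfrac{45}8(1+4\nu)(1-2\nu)\,X^3+\dots,\\
(5+2\,\by\cdot\mathbf s^{-1}\bm b)\det\mathbf s&=\tfrac34(1-4\nu+40\nu^2)\,X^2+\dots,\\
\mathbf s:\mathbf H&=6(1-2\nu)(2-\nu)\,X^2+\dots\,.
\end{aligned}
\]
None of the leading coefficients vanishes for $0<\nu<1/2$. Hence all but finitely many points of the circle have regular points just below them.

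\vskip.2cm
{\bf Axisymmetric case: $m_2=0$, $m_0\ne0$.}
Consider the field $\bm B_2+4\mu(1-2\nu)\bu_0$ of Section 3, now centred at the origin of $\R^2$. By \eqref{stresses},
\[
\tau=6\mu\Bigl(2(2-\nu)-2(5-\nu)\cos^2\theta,\ \ -2(1+\nu)\sin\theta\cos\theta,\ \ (1-2\nu)\cos^2\theta\Bigr).
\]
This field is traction-free on $\R^2$, where it equals $-6(1-\nu)\by/|\by|^3$. By Holmgren's theorem, $\bu^\infty$ is a nonzero multiple of it. The field is symmetric with respect to $\R^2$, so we may work near $\theta=0$. We drop the factor $6\mu$.

On the plane the principal stresses are proportional to $\nu-2$, $1-2\nu$ and $0$. By analyticity they are distinct on a dense open set. Near the axis, one principal stress is simple and has the form $f_1=r^{-3}\Lambda$, with direction $\be_r+m\be_\theta$, where
\[
m=\frac{2(1+\nu)}{7-2\nu}\,\theta+O(\theta^3),\qquad
\Lambda=-6+\Bigl(2(5-\nu)-\frac{4(1+\nu)^2}{7-2\nu}\Bigr)\theta^2+O(\theta^4).
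\]
Its derivative along the orthogonal vector $\be_\theta-m\be_r$ is
\[
r^{-4}(\Lambda'+3m\Lambda)=r^{-4}\Bigl(\frac{24(4-5\nu)}{7-2\nu}\,\theta+O(\theta^3)\Bigr),
\]
which is nonzero for small $\theta\ne0$. For $i=2,3$, the vector $\bt:=\be_r+m\be_\theta$ is orthogonal to $\bn_i$. On the axis the horizontal block of the stress is $(1-2\nu)r^{-3}\mathbf I$, so
\[
(\partial_{\bt}\bs)\bn_i\cdot\bn_i\to-3(1-2\nu)r^{-4}\ne0\qquad\text{as }\theta\to0 .
\]
Therefore every point with small $\theta\neq0$ and distinct principal stresses is regular.
\end{proof}

\end{document}
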